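\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Floating bodies of unbounded convex sets]{On the homothety problem for floating bodies of unbounded convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the unbounded convex sets $K\subset\R^{n+1}$ containing no line that are homothetic to one of their convex floating bodies,
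$$K_\delta=\lambda K+b.$$
For bounded sets this equation is the subject of the homothety problem of Sch\"utt and Werner. We prove that in the unbounded case $\lambda\geq1$, that $\lambda=1$ forces $K$ to be an elliptic paraboloid, and that for each $\delta>0$ and $\lambda>1$ the solutions correspond, up to translation, bijectively to the proper convex cones. No regularity of $K$ and no smallness of $\delta$ are assumed. The main step is a J\"orgens--Calabi--Pogorelov type theorem at a single scale. It also shows that a convex function on $\R^n$ is a quadratic polynomial if its sections of one fixed height all have the same finite volume.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting of the problem}
Let $K\subset\R^{n+1}$, $n\geq1$, be a closed convex set with nonempty interior and let $\delta>0$. The \emph{convex floating body} of $K$ is what remains after all caps of volume at most $\delta$ are removed:
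\begin{equation*}
K_\delta=\{x\in\R^{n+1}: |K\cap\mathcal H|>\delta\text{ for every open half-space }\mathcal H\ni x\}.
\end{equation*}
This paper concerns the equation
\begin{equation}\label{eq:hom}
K_\delta=\lambda K+b,\qquad\lambda>0,\quad b\in\R^{n+1},
\end{equation}
for a single value of $\delta$.

Convex floating bodies were introduced by B\'ar\'any--Larman \cite{BL} and Sch\"utt--Werner \cite{SW90}. Ellipsoids satisfy \eqref{eq:hom}, and Sch\"utt and Werner \cite{SW94} asked whether other convex bodies do. They showed that none does if the homothety holds, with a common center, along a sequence $\delta_j\to0$. Stancu \cite{St06} proved that one sufficiently small $\delta$ is enough for smooth bodies of positive curvature. Werner and Ye \cite{WY} removed the regularity assumptions, with a smallness threshold depending on $K$.

For arbitrary $\delta$ the answer depends on the class of bodies. Alfonseca, Nazarov, Ryabogin, Stancu and Yaskin \cite{ANRSY} found asymmetric planar solutions. Stancu \cite{St26} recently proved that ellipsoids are the only solutions among centrally symmetric planar bodies and centrally symmetric bodies of revolution.

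\subsection{The problem for unbounded sets}
The oldest solutions of \eqref{eq:hom} are unbounded. Archimedes proved that segments of a paraboloid with equal axes have equal volumes, so the floating bodies of a paraboloid are its translates. Likewise, the floating bodies of a convex region bounded by one sheet of a hyperboloid are its dilates. Ciaurri, Fern\'andez and Roncal \cite{CFR} give the history of these facts and prove them in all dimensions.

To describe the known converses, let $u$ be a convex function on $\R^n$. For $p\in\partial u(x)$ and $h>0$ set
$$u_{x,p}(y)=u(y)-u(x)-p\cdot(y-x),\qquad S_u(x,p,h)=\{y:u_{x,p}(y)<h\}.$$
The set $S_u(x,p,h)$ is the \emph{section} of height $h$. The two quantities
\begin{equation}\label{eq:two}
|S_u(x,p,h)|\qquad\text{and}\qquad\int_{\R^n}(h-u_{x,p}(y))_+\,dy
\end{equation}
are its volume and the volume of the corresponding cap of the epigraph. Kim and Kim \cite{KK} proved that a smooth $u$ is quadratic if either quantity is a function of $h$ alone. Related characterizations of quadrics are studied by Kim \cite{Kim} and Borentain \cite{Bo}.

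The argument in \cite{KK} needs arbitrarily small heights. As $h\to0$, the hypothesis becomes the Monge--Amp\`ere equation $\det D^2u=\mathrm{const}$, whose entire convex solutions are quadratic by the theorem of J\"orgens \cite{Jo}, Calabi \cite{Ca} and Pogorelov \cite{Po}. More generally, the formal limit of \eqref{eq:hom} as $\delta\to0$ is the equation of affine spheres. The complete noncompact affine spheres are the paraboloids and the hyperbolic affine spheres, and by the work of Cheng and Yau \cite{CY77,CY86} the latter are classified by convex cones.

For a fixed $\delta$, equation \eqref{eq:hom} is nonlocal and these theorems do not apply. The examples in \cite{ANRSY} show that it can have solutions with no local counterpart. To our knowledge, its unbounded solutions have not been classified before in any dimension.

\subsection{The main results}
Let $\mathcal K$ be the class of unbounded closed convex subsets of $\R^{n+1}$ that have nonempty interior and contain no line. The recession cone of $K$ is $\rec K=\{y:K+y\subset K\}$. A \emph{proper cone} is a cone in $\mathcal K$ with vertex at the origin.

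\begin{theorem}\label{thm:main}
Let $n\geq1$ and $\delta>0$.
\begin{itemize}
\item[(i)] If $0<\lambda<1$, then \eqref{eq:hom} has no solution in $\mathcal K$.
\item[(ii)] If $K\in\mathcal K$ satisfies \eqref{eq:hom} with $\lambda=1$, then $b\neq0$ and $\partial K$ is an elliptic paraboloid with axis parallel to $b$.
\item[(iii)] Let $\lambda>1$, and translate the center of homothety to the origin, so that $b=0$. Then $K\mapsto\rec K$ is a bijection from the solutions of \eqref{eq:hom} in $\mathcal K$ onto the proper cones. The solution with recession cone $\Gamma$ satisfies
\begin{equation}\label{eq:sandwich}
(\lambda-1)^{-1}\Gamma_\delta\subset K\subset\lambda^{-1}\Gamma_\delta.
\end{equation}
\end{itemize}
\end{theorem}

The proof of (ii) also gives the following converse to the theorem of Archimedes.

\begin{theorem}\label{thm:sections}
Let $u:\R^n\to\R$ be convex, $n\geq1$. Suppose that, for one $h>0$, one of the two quantities in \eqref{eq:two} is finite and independent of $x\in\R^n$ and $p\in\partial u(x)$. Then $u$ is a quadratic polynomial with positive definite Hessian.
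\end{theorem}

\begin{remark}
Theorem \ref{thm:sections} improves both characterizations of paraboloids in \cite{KK}: one height replaces an interval of heights, and smoothness is not needed. No growth condition is imposed. The exclusion of lines in Theorem \ref{thm:main} loses nothing, because a convex set containing a line meets every half-space in volume $0$ or $+\infty$, and so $K_\delta=K$.
\end{remark}

\begin{remark}
By \eqref{eq:sandwich} and Lemma \ref{lem:basic} below, the solution in (iii) lies in $\inte\Gamma$, and each ray from the origin in $\inte\Gamma$ meets $\partial K$ exactly once. By uniqueness, $K$ is invariant under the volume-preserving linear automorphisms of $\Gamma$. If these act transitively on the rays, then $\partial K$ is an orbit.

Thus circular cones give hyperboloids, and in the plane the solutions of \eqref{eq:hom} in $\mathcal K$ are exactly the convex regions bounded by parabolas and by branches of hyperbolas. For $n\geq2$ there are many solutions that are not quadrics. For example, the positive orthant gives the hypersurface $x_1\cdots x_{n+1}=\mathrm{const}$. In particular, the characterization of hyperboloids as formulated in \cite[Theorem 6]{Bo} needs further hypotheses.
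\end{remark}

We treat Theorem \ref{thm:main}(ii) and Theorem \ref{thm:sections} together. Let $\mathcal U$ be the class of continuous convex functions $u:\R^n\to(-\infty,+\infty]$ that are not identically $+\infty$. The domain $\{u<+\infty\}$ of such a function is open. For $t\in[0,+\infty]$ let
$$G_0(t)=\mathbf 1_{\{t<1\}},\qquad G_1(t)=(1-t)_+,$$
and for $\alpha\in\{0,1\}$ let
$$V_\alpha[u](x,p)=\int_{\R^n}G_\alpha(u_{x,p}(y))\,dy,\qquad\kappa_\alpha=\int_{\R^n}G_\alpha(\tfrac12|y|^2)\,dy.$$

\begin{definition}
A function $u\in\mathcal U$ is a \emph{$0$-solution} if, at every point $x$ of its domain,
$$V_0[u](x,p)=\kappa_0\quad\text{for all }p\in\partial u(x).$$
It is a \emph{$1$-solution} if, at every point $x$ of its domain,
$$\min_{p\in\partial u(x)}V_1[u](x,p)=\kappa_1.$$
\end{definition}

The minimum appears because a supporting hyperplane at a corner of $K_\delta$ may cut off more than $\delta$. Both classes are preserved by translations, by linear changes of variables of determinant $\pm1$, and by adding affine functions. We use these invariances without further mention.

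Let us outline the proof. Quadratic polynomials with Hessian determinant $1$ are exact solutions, so they serve as barriers on their own sections of height $1$. The resulting comparison property is an affine invariant relative of the $\delta$-viscosity solutions of Caffarelli and Souganidis \cite{CS}. It shows that on large sections an $\alpha$-solution is close, at a power rate, to a solution of the Monge--Amp\`ere equation. The iteration over large sections used by Caffarelli and Li \cite{CL03,CL04} then gives quadratic asymptotics, uniformly in the base point. Next, repeated harmonic approximation lowers the growth of the remainder to a sublinear rate. At that point the sliding method \cite{BN}, applied to a limit of translates, shows that the remainder is constant. Parts (i) and (iii) of Theorem \ref{thm:main} are more elementary; the latter follows from a monotone iteration between two cones.

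\subsection{Organization of the paper}
Section \ref{sec:asym} establishes the quadratic asymptotics. Section \ref{sec:liou} shows that all $\alpha$-solutions are quadratic polynomials. Theorems \ref{thm:main} and \ref{thm:sections} are proved in Section \ref{sec:proof}.

\section{Quadratic asymptotics}\label{sec:asym}

This section shows that an $\alpha$-solution is close to one quadratic form at all large scales and around all points; see Corollary \ref{cor:asym}. We fix $\alpha\in\{0,1\}$. The positive constants $c$, $C$, and the meaning of ``large'', depend only on $n$.

\begin{proposition}\label{pro:asym}
There is $\gamma=\gamma(n)\in(0,1)$ with the following property. Let $u$ be an $\alpha$-solution such that $u\geq u(0)=0$ and $\{u<1\}$ is bounded. Then there is a positive definite symmetric matrix $A$ with $\det A=1$ such that
\begin{equation}\label{eq:asym}
\left|u(y)-\tfrac12y^TAy\right|\leq C\left(1+|A^{1/2}y|^{2-\gamma/2}\right),\qquad y\in\R^n.
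\end{equation}
\end{proposition}

The proof rests on four lemmas. The first is the only place in this section where the equation is used directly.

\begin{lemma}\label{lem:touch}
Let $u$ be an $\alpha$-solution. Let $P$ be a quadratic polynomial with positive definite Hessian $M$ and $P(x_0)=u(x_0)$, and put
$$E=\{y:\tfrac12(y-x_0)^TM(y-x_0)\leq1\}.$$
\begin{itemize}
\item[(a)] If $u\geq P$ on $E$, then $\det M\leq1$.
\item[(b)] If $u\leq P$ on $E$, then $\det M\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p=DP(x_0)$. A change of variables gives $V_\alpha[P](x_0,p)=\kappa_\alpha(\det M)^{-1/2}$.

In case (a), $p\in\partial u(x_0)$ and $u_{x_0,p}\geq P_{x_0,p}$ on $E$. By convexity, $u_{x_0,p}\geq1$ outside $E$. Since $G_\alpha$ is nonincreasing and vanishes on $[1,+\infty]$, we get
$$\kappa_\alpha\leq V_\alpha[u](x_0,p)\leq V_\alpha[P](x_0,p).$$
In case (b), $\partial u(x_0)=\{p\}$, and hence $\kappa_\alpha=V_\alpha[u](x_0,p)\geq V_\alpha[P](x_0,p)$.
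\end{proof}

Until the end of the proof of Proposition \ref{pro:asym}, let $u$ be as in its statement. For $H\geq1$ the set $S_H=\{u<H\}$ is open and convex, and it is bounded because $S_H\subset HS_1$. By continuity, $u=H$ on $\partial S_H$.

\begin{lemma}\label{lem:size}
For $H\geq8$ there are a linear map $T$ with $\det T=1$ and a point $z$ such that $Z=H^{-1/2}T^{-1}S_H$ satisfies
$$B_{1/(3n)}(z)\subset Z\subset B_{2n}(z).$$
\end{lemma}

\begin{proof}
By John's lemma, after a linear change of variables of determinant $1$ we have $B_r(z')\subset S_H\subset B_{nr}(z')$ for some $r$ and $z'$. It suffices to prove that $\sqrt H/(3n)\leq r\leq2\sqrt H$.

Let $x_0$ maximize $u(y)-2H|y-z'|^2/r^2$ over $\overline B_r(z')$. Since $0\leq u\leq H$ on this ball, $|x_0-z'|\leq r/\sqrt2$. For $M=4Hr^{-2}I$, the set $E$ is a ball of radius $r/\sqrt{2H}\leq r/4$ about $x_0$, so it lies in $B_r(z')$. Lemma \ref{lem:touch}(b) gives $r^2\leq4H$.

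Next let $s=2nr$, so that $S_H\subset B_s(0)$. By convexity, $u(y)\geq H|y|/s$ for $|y|\geq s$. Thus $u(y)-H|y|^2/(4s^2)$ is positive for $s\leq|y|\leq3s$, and it vanishes at $0$. Its minimum over $\overline B_{3s}(0)$ is therefore attained at some $x_0\in B_s(0)$. For $M=\frac12Hs^{-2}I$, the ball $E$ has radius $2s/\sqrt H<s$. Lemma \ref{lem:touch}(a) gives $H\leq2s^2=8n^2r^2$.
\end{proof}

The next lemma collects classical estimates for the Monge--Amp\`ere equation.

\begin{lemma}\label{lem:MA}
Let $D\subset\R^n$ be an open convex set of diameter at most $8n$ that contains a ball of radius $1/(3n)$. There is a unique convex $w\in C(\overline D)\cap C^\infty(D)$ with
$$\det D^2w=1\quad\text{in }D,\qquad w=0\quad\text{on }\partial D.$$
Moreover, there are $C_1=C_1(n)$ and $k=k(n)\geq1$ such that, with $d=\operatorname{dist}(x,\partial D)$,
\begin{gather}
0<-w(x)\leq C_1d^{1/n},\label{eq:alex}\\
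cd^kI\leq D^2w(x)\leq Cd^{-k}I,\qquad|D^3w(x)|\leq Cd^{-k}.\label{eq:pog}
\end{gather}
\end{lemma}

\begin{proof}
For $n=1$ the function $w$ is quadratic. For $n\geq2$, existence, uniqueness, interior smoothness and Aleksandrov's estimate \eqref{eq:alex} can be found in \cite{CY77,Fi}. Power bounds of the form \eqref{eq:pog} are used in \cite{CL04}, and we recall their derivation.

Comparison on the inscribed ball gives $\min w\leq-c$, so $-w(x)\geq cd$ by convexity. By \eqref{eq:alex}, the set $\{w<w(x)/4\}$ has distance at least $cd^n$ from $\partial D$, and hence $|Dw|\leq Cd^{-n}$ on it. Pogorelov's estimate
$$(t-w)|D^2w|\leq C\sup_{\{w<t\}}|Dw|^2\quad\text{in }\{w<t\},$$
with $t=w(x)/4$, gives $|D^2w|\leq Cd^{-2n-1}$ on $\{w<w(x)/2\}\supset B_{d/2}(x)$. The equation then bounds $D^2w$ from below on this ball by a power of $d$.

Consequently, for a suitable $k'=k'(n)$, the section of $w$ at $x$ of height $cd^{k'}$ lies in $B_{d/2}(x)$ and contains a ball whose radius is bounded below by a power of $d$. Normalize this section by an affine map and apply the interior $C^3$ estimate at its center. Scaling back gives the last bound in \eqref{eq:pog}.
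\end{proof}

\begin{lemma}\label{lem:approx}
Let $H$ be large, let $T$ and $Z$ be given by Lemma \ref{lem:size}, and let $w$ be given by Lemma \ref{lem:MA} for $D=Z$. Then $U(x)=H^{-1}u(\sqrt H\,Tx)-1$ satisfies
$$|U-w|\leq CH^{-\gamma}\quad\text{in }Z,\qquad\text{where }\gamma=\frac1{n(5k+6)}.$$
\end{lemma}

\begin{proof}
We have $U\leq0$ on $\overline Z$ and $U\geq0$ outside $Z$. The rescaling preserves Hessian determinants. Hence Lemma \ref{lem:touch} holds for $U$, with the height $1$ in the definition of $E$ replaced by $1/H$.

Put $\rho=H^{-1/(5k+6)}\leq\frac12$ and $Z'=z+(1+\rho)(Z-z)$. Let $w'$ be given by Lemma \ref{lem:MA} for $D=Z'$. Points of $Z$ have distance at least $\rho/(3n)$ from $\partial Z'$, and points of $\partial Z$ have distance at most $2n\rho$ from $\partial Z'$. By \eqref{eq:alex} and the comparison principle,
\begin{equation}\label{eq:ww}
w'\geq w-C\rho^{1/n}\quad\text{in }Z.
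\end{equation}

Let $\tilde w$ be either $w$ or $w'$, and let $x_0$ be a point of its domain at distance at least $\rho/(3n)$ from the boundary. Let $\ell$ be the tangent affine function of $\tilde w$ at $x_0$, and set $q(y)=\frac12(y-x_0)^TD^2\tilde w(x_0)(y-x_0)$. By \eqref{eq:pog}, on $\{q\leq2/H\}$ we have
$$|y-x_0|\leq C\rho^{-k/2}H^{-1/2}=C\rho^{2k+3}.$$
For large $H$ this set therefore lies in $B_{\rho/(6n)}(x_0)$, and on it
\begin{equation}\label{eq:taylor}
|\tilde w-\ell-q|\leq C\rho^{-k}|y-x_0|^3\leq C\rho^{-2k}|y-x_0|\,q\leq\rho^2q.
\end{equation}

For the upper bound, let $m$ be the maximum of $U-(1-\rho)w$ over $\overline Z$, attained at $x_0$. Suppose that $m>C_1\rho^{1/n}$. Since $-w(x_0)\geq m$, estimate \eqref{eq:alex} gives $\operatorname{dist}(x_0,\partial Z)>\rho$. By \eqref{eq:taylor},
$$U\leq m+(1-\rho)\left(\ell+(1+\rho^2)q\right)\quad\text{on }\{q\leq2/H\},$$
with equality at $x_0$. As $\frac12\leq(1-\rho)(1+\rho^2)<1$, this contradicts Lemma \ref{lem:touch}(b). Hence $U\leq w+C\rho^{1/n}$ in $Z$.

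For the lower bound, let $m'$ be the minimum of $U-(1+\rho)w'$ over $\overline{Z'}$, attained at $x_0$. Suppose that $m'<0$. Then $x_0\in Z$, and \eqref{eq:taylor} for $w'$ gives
$$U\geq m'+(1+\rho)\left(\ell+(1-\rho^2)q\right)\quad\text{on }\{q\leq2/H\},$$
with equality at $x_0$. As $(1+\rho)(1-\rho^2)>1$, this contradicts Lemma \ref{lem:touch}(a). Hence $U\geq(1+\rho)w'$, and \eqref{eq:ww} gives $U\geq w-C\rho^{1/n}$ in $Z$. Since $\rho^{1/n}=H^{-\gamma}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:asym}]
For large $H$, let $W_H$ be the convex solution of $\det D^2W_H=1$ in $S_H$ with $W_H=H$ on $\partial S_H$, and put $A_H=D^2W_H(0)$. Lemma \ref{lem:approx} states that
\begin{equation}\label{eq:uW}
|u-W_H|\leq CH^{1-\gamma}\quad\text{in }S_H.
\end{equation}

We first compare $A_H$ with $A_{2H}$. With $T$ and $Z$ as in Lemma \ref{lem:size}, let
$$w_1(x)=H^{-1}W_H(\sqrt H\,Tx),\qquad w_2(x)=H^{-1}W_{2H}(\sqrt H\,Tx).$$
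Since $S_H\subset S_{2H}\subset2S_H$, Lemma \ref{lem:MA} applies to both $w_1-1$ and $w_2-2$. By \eqref{eq:uW}, $w_1(0)-1\leq-\frac12$, so \eqref{eq:alex} gives $B_{2r_0}(0)\subset Z$ for some $r_0=r_0(n)>0$. On $B_{r_0}(0)$ we thus have
\begin{equation}\label{eq:w12}
cI\leq D^2w_i\leq CI,\qquad|D^3w_i|\leq C,\qquad|w_1-w_2|\leq CH^{-\gamma}.
\end{equation}
The difference $w_1-w_2$ solves a homogeneous linear equation with coefficient matrix $\int_0^1\operatorname{cof}(tD^2w_1+(1-t)D^2w_2)\,dt$. By \eqref{eq:w12}, this matrix is uniformly elliptic and Lipschitz. The interior Schauder estimate \cite{GT} gives $|D^2(w_1-w_2)(0)|\leq CH^{-\gamma}$, and hence
$$(1-CH^{-\gamma})A_H\leq A_{2H}\leq(1+CH^{-\gamma})A_H.$$

Now restrict $H$ to the values $2^jH_0$, $j\geq0$, with $H_0$ large. The errors are summable, so $A_H$ converges to a positive definite matrix $A$ with $\det A=1$, and
$$(1-CH^{-\gamma})A\leq A_H\leq(1+CH^{-\gamma})A.$$
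After a linear change of variables we may assume $A=I$. Since $D^2w_1(0)=T^TA_HT$, the first bound in \eqref{eq:w12} then gives $|T|+|T^{-1}|\leq C$. Writing $R=\sqrt H$, we obtain $B_{cR}(0)\subset S_H$ and
$$|D^2W_H|\leq C,\qquad|D^3W_H|\leq C/R\quad\text{in }B_{cR}(0).$$

By \eqref{eq:uW} and $u\geq u(0)=0$, we have $|W_H(0)|\leq CR^{2-2\gamma}$ and $W_H\geq-CR^{2-2\gamma}$. Evaluating $W_H$ at distance $cR^{1-\gamma}$ from the origin in the direction of $-DW_H(0)$ shows that $|DW_H(0)|\leq CR^{1-\gamma}$. Taylor's formula now yields
$$\left|u(y)-\tfrac12|y|^2\right|\leq C\left(R^{2-2\gamma}+R^{1-\gamma}|y|+R^{-2\gamma}|y|^2+R^{-1}|y|^3\right),\qquad|y|<cR.$$

For large $|y|$, choose $H=2^jH_0$ so that $|y|\leq R^{1-\gamma/2}\leq2|y|$. Then $|y|<cR$, and the right-hand side is at most $CR^{-\gamma/2}|y|^2\leq C|y|^{2-\gamma/2}$. For the remaining $y$, convexity gives $0\leq u(y)\leq C$. This proves \eqref{eq:asym}.
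\end{proof}

Because the constant in \eqref{eq:asym} depends only on $n$, the estimate can be centered at any point.

\begin{corollary}\label{cor:asym}
Every $\alpha$-solution $u$ is finite on $\R^n$. After a linear change of variables of determinant $1$,
$$\left|u_{x,p}(x+y)-\tfrac12|y|^2\right|\leq C\left(1+|y|^{2-\gamma/2}\right)$$
for all $x,y\in\R^n$ and $p\in\partial u(x)$.
\end{corollary}

\begin{proof}
Choose $(x,p)$ with $V_\alpha[u](x,p)=\kappa_\alpha$. The nonempty open convex set $S_u(x,p,\frac12)$ has finite volume and is therefore bounded. By convexity, so is $S_u(x,p,1)$. Proposition \ref{pro:asym}, applied to $u_{x,p}(x+\cdot)$, shows that $u$ is finite and that, after a change of variables, $u(y)=\frac12|y|^2+o(|y|^2)$ at infinity.

All sections of $u$ are then bounded, so Proposition \ref{pro:asym} applies at every pair $(x,p)$. The matrix it provides is determined by $\lim_{t\to\infty}t^{-2}u(ty)$, and hence is always $I$.
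\end{proof}

\section{A Liouville theorem at a single scale}\label{sec:liou}

The goal of this section is the following result.

\begin{proposition}\label{pro:liou}
For $\alpha\in\{0,1\}$, every $\alpha$-solution is a quadratic polynomial with positive definite Hessian.
\end{proposition}

We fix an $\alpha$-solution $u$, use the coordinates of Corollary \ref{cor:asym}, and write
$$v(x)=u(x)-\tfrac12|x|^2.$$
We first show that, up to a linear function, $v$ has sublinear increments. We then compare $u$ with its translates.

\subsection{Sublinear growth of the remainder}
Let $\ell_{x,r}$ be a best uniform affine approximation of $v$ on $B_r(x)$, and let
$$\omega(r)=\sup_{x\in\R^n}\|v-\ell_{x,r}\|_{L^\infty(B_r(x))}.$$
The function $\omega$ is nondecreasing, and Corollary \ref{cor:asym} gives $\omega(r)\leq Cr^{2-\gamma/2}$ for $r\geq1$. By the triangle inequality,
\begin{equation}\label{eq:slopes}
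|D\ell_{x,r}-D\ell_{x',r'}|\leq\frac{2\omega(2r)}r\qquad\text{if }B_r(x)\subset B_{r'}(x')\text{ and }r'\leq2r.
\end{equation}

\begin{lemma}\label{lem:boot}
Let $1<a<2$ and suppose that $\omega(r)\leq\Lambda r^a$ for $r\geq1$. Then there is $\Lambda'$ such that
$$\omega(r)\leq\Lambda'r^{a'}\quad\text{for }r\geq1,\qquad\text{where }a'=a-\frac{2-a}9.$$
\end{lemma}

\begin{proof}
In this proof, constants may depend on $n$, $a$ and $\Lambda$. Fix $x\in\R^n$ and a large $R$, and put $\ell=\ell_{x,2R}$.

Let $y\in B_R(x)$. Since $a>1$, summing \eqref{eq:slopes} over dyadic radii gives $|D\ell_{y,1}-D\ell|\leq CR^{a-1}$. The function $v-\ell_{y,1}+\frac12|\cdot-y|^2$ is convex and bounded by $C$ on $B_1(y)$, so its subgradients at $y$ are bounded by $C$. Hence $|Dv-D\ell|\leq CR^{a-1}$ almost everywhere in $B_R(x)$. It follows that
$$f(y)=R^{-a}(v-\ell)(x+Ry)$$
has $C^{0,1}(\overline B_1)$ norm at most $C$.

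Let $g$ be harmonic in $B_1$ with $g=f$ on $\partial B_1$. Then $\|g\|_{C^{0,1/2}(\overline B_1)}\leq C$. Set
$$\tau=R^{a-2},\qquad\rho=\tau^{2/9},$$
so that $R^{-1}\leq\tau=\rho^{9/2}$. We have
\begin{gather*}
|f-g|\leq C_2\rho^{1/2}\quad\text{on }\overline B_1\setminus B_{1-\rho},\\
|D^2g|\leq C\rho^{-2},\qquad|D^3g|\leq C\rho^{-3}\quad\text{in }B_{1-\rho/2}.
\end{gather*}
We claim that, for a suitable constant $L$ and all large $R$,
\begin{equation}\label{eq:fg}
|f-g|\leq(C_2+L)\rho^{1/2}\quad\text{in }B_1.
\end{equation}

Suppose that $f-g$ exceeds this bound somewhere. Then $f-g+L\rho^{1/2}|y|^2$ attains its maximum over $\overline B_1$ at some $y_0\in B_{1-\rho}$. On $\overline B_{2/R}(y_0)\subset B_{1-\rho/2}$, the second-order Taylor polynomial of $g$ at $y_0$ has error at most
$$C\rho^{-3}R^{-1}|y-y_0|^2\leq C\rho^{1/2}|y-y_0|^2.$$
If $L$ is large enough, there is thus a quadratic polynomial $\pi$ with
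$$f\leq\pi\ \text{ on }\overline B_{2/R}(y_0),\qquad f(y_0)=\pi(y_0),\qquad D^2\pi=D^2g(y_0)-L\rho^{1/2}I.$$
In the original variables, $u$ is touched from above at $x+Ry_0$, on the ball $\overline B_2(x+Ry_0)$, by a quadratic polynomial with Hessian $M=I+\tau D^2\pi$.

For large $R$ we have $L\rho^{1/2}\leq1$ and $|M-I|\leq C\tau\rho^{-2}\leq\frac12$, so this ball contains the set $E$ of Lemma \ref{lem:touch}. Since $\Delta g=0$,
$$\det M\leq1-nL\tau\rho^{1/2}+C\tau^2\rho^{-4}=1-(nL-C)\tau\rho^{1/2},$$
with $C$ independent of $L$. For $nL>C$ this contradicts Lemma \ref{lem:touch}(b).

If instead $g-f$ exceeds the bound, we minimize $f-g-L\rho^{1/2}|y|^2$. The same computation gives a polynomial touching $u$ from below with $\det M\geq1+(nL-C)\tau\rho^{1/2}$, which contradicts Lemma \ref{lem:touch}(a). This proves \eqref{eq:fg}.

Since $\rho^{1/2}=R^{a'-a}$, estimate \eqref{eq:fg} provides a harmonic function $\tilde g$ on $B_R(x)$ with $|v-\tilde g|\leq CR^{a'}$. In particular, $|\tilde g-\ell_{x,R}|\leq\omega(R)+CR^{a'}$. Let $0<\theta\leq\frac12$. We approximate $v$ on $B_{\theta R}(x)$ by the tangent affine function of $\tilde g$ at $x$, use the interior second derivative estimate for $\tilde g-\ell_{x,R}$, and take the supremum over $x$. This gives
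$$\omega(\theta R)\leq C\theta^2\omega(R)+CR^{a'}\qquad\text{for }R\geq R_0,$$
where $C$ and $R_0$ do not depend on $\theta$.

Fix $\beta\in(a,2)$, and then $\theta$ with $C\theta^2\leq\theta^\beta$. For $r\geq R_0$, iteration yields
$$\omega(r)\leq\theta^{j\beta}\omega(\theta^{-j}r)+C\sum_{i=0}^{j-1}\theta^{i\beta}(\theta^{-i-1}r)^{a'}.$$
As $j\to\infty$, the first term tends to zero because $\beta>a$, and the sum is bounded by a constant times $r^{a'}$. The range $1\leq r\leq R_0$ is covered by enlarging $\Lambda'$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $\sigma=17/18$. There are $\xi\in\R^n$ and $C$ such that
\begin{equation}\label{eq:sub}
|v(x+y)-v(x)-\xi\cdot y|\leq C(1+|y|^\sigma),\qquad x,y\in\R^n.
\end{equation}
\end{corollary}

\begin{proof}
Each application of Lemma \ref{lem:boot} multiplies $2-a$ by $10/9$. After finitely many applications, its hypothesis holds with $a=21/20$. One more application gives $\omega(r)\leq Cr^\sigma$ for $r\geq1$.

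By \eqref{eq:slopes}, the slopes $D\ell_{x,2^j}$ converge to a vector $\xi(x)$, with error at most $C2^{j(\sigma-1)}$. For any $x,x'$ we have $B_{2^j}(x)\subset B_{2^{j+1}}(x')$ when $j$ is large, so \eqref{eq:slopes} also shows that $\xi(x)$ does not depend on $x$. Choosing $j$ with $1+|y|\leq2^j<2(1+|y|)$ gives \eqref{eq:sub}.
\end{proof}

\subsection{Comparison with translates}
Two further properties of solutions are needed: compactness and a strong comparison principle.

\begin{lemma}\label{lem:compact}
Let $u_j$ be $\alpha$-solutions with $|u_j(y)-\frac12|y|^2|\leq C(1+|y|^\sigma)$ on $\R^n$, uniformly in $j$. Then a subsequence converges locally uniformly to an $\alpha$-solution.
\end{lemma}

\begin{proof}
By convexity, a subsequence converges locally uniformly to a convex function $u_\infty$ with the same bound. Let $\phi$ be any of these functions and let $\phi^*$ be its Legendre transform. Every $p\in\R^n$ is a subgradient of $\phi$ at some point $x$, and
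$$V_\alpha[\phi](x,p)=\int_{\R^n}G_\alpha\left(\phi(y)+\phi^*(p)-p\cdot y\right)dy=:V[\phi](p).$$

If $p_j\to p$, then $u_j^*(p_j)\to u_\infty^*(p)$ by the uniform growth bound. The corresponding integrands are bounded and have uniformly bounded supports. They converge outside the set $\{y:u_\infty(y)+u^*_\infty(p)-p\cdot y=1\}$, which is the boundary of a convex set and so has measure zero. Therefore $V[u_j](p_j)\to V[u_\infty](p)$.

Taking $p_j=p$ gives $V[u_\infty](p)\geq\kappa_\alpha$ for all $p$, with equality if $\alpha=0$. If $\alpha=1$, fix $x$ and choose $p_j\in\partial u_j(x)$ with $V[u_j](p_j)=\kappa_1$. These vectors are bounded, and any limit point $p$ satisfies $p\in\partial u_\infty(x)$ and $V[u_\infty](p)=\kappa_1$.
\end{proof}

\begin{lemma}[Strong comparison]\label{lem:strong}
Let $u_1\leq u_2$ be $\alpha$-solutions that agree at some point. If $\alpha=0$, assume that $n\geq2$. Then $u_1\equiv u_2$.
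\end{lemma}

\begin{proof}
By Corollary \ref{cor:asym}, both functions are finite and superlinear. Let $\Sigma=\{u_1=u_2\}$, a nonempty closed set. Let $x\in\Sigma$ and $p\in\partial u_1(x)$. Then $p\in\partial u_2(x)$ and $(u_1)_{x,p}\leq(u_2)_{x,p}$. If $V_\alpha[u_1](x,p)=\kappa_\alpha$, the inequality $V_\alpha[u_2](x,p)\geq\kappa_\alpha$ forces
\begin{equation}\label{eq:equal}
G_\alpha((u_1)_{x,p})=G_\alpha((u_2)_{x,p})\quad\text{almost everywhere}.
\end{equation}

If $\alpha=1$, such a $p$ exists for every $x\in\Sigma$, and \eqref{eq:equal} gives $u_1=u_2$ on $S_{u_1}(x,p,1)$. Hence $\Sigma$ is open, and $\Sigma=\R^n$.

Now let $\alpha=0$ and $n\geq2$, and write $S(x,p)=S_{u_1}(x,p,1)$. Here \eqref{eq:equal} holds for every $p\in\partial u_1(x)$. It says that the sections of $u_1$ and $u_2$ agree up to a null set. Being open and convex, they coincide. On their common boundary both $(u_i)_{x,p}$ equal $1$, so
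\begin{equation}\label{eq:bdry}
\partial S(x,p)\subset\Sigma\qquad\text{for all }x\in\Sigma,\ p\in\partial u_1(x).
\end{equation}
These boundaries are connected because $n\geq2$. Fix one such section $S_0$, and let $\Sigma_0$ be the connected component of $\Sigma$ that contains $\partial S_0$. We claim that
\begin{equation}\label{eq:bdry0}
\partial S(x,p)\subset\Sigma_0\qquad\text{for all }x\in\Sigma_0,\ p\in\partial u_1(x).
\end{equation}
Otherwise, by \eqref{eq:bdry}, $\partial S(x,p)$ is disjoint from $\Sigma_0$. The connected set $\Sigma_0$ contains $x$, so it lies in $S(x,p)$. Then $\overline{S_0}\subset S(x,p)$ by convexity, which is impossible since the two sections have the same volume.

By \eqref{eq:bdry0}, the closed set $\Sigma_0$ has no point of maximal norm, so it is unbounded. Suppose that $\Sigma_0\neq\R^n$. Choose $x_1\in\partial\Sigma_0$, $p_1\in\partial u_1(x_1)$ and $z\in S(x_1,p_1)\setminus\Sigma_0$. The set
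$$\Pi=\{(x,p):x\in\Sigma_0,\ p\in\partial u_1(x)\}$$
is connected, because its projection onto $\Sigma_0$ is proper and has convex fibers. The function $F(x,p)=(u_1)_{x,p}(z)$ is continuous on $\Pi$ and satisfies $F(x_1,p_1)<1$. By \eqref{eq:bdry0}, it never equals $1$. Hence $F<1$ on $\Pi$.

On the other hand, $|p|\to\infty$ as $|x|\to\infty$ in $\Pi$, by superlinearity, and
$$F(x,p)=u_1(z)+u_1^*(p)-p\cdot z\geq|p|+u_1(z)-\max_{\overline B_1(z)}u_1.$$
This contradiction shows that $\Sigma_0=\R^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:liou}]
After subtracting $\xi\cdot x$ from $u$, we may assume that \eqref{eq:sub} holds with $\xi=0$. We show that $v$ is constant.

Suppose first that $\alpha=1$ or $n\geq2$. Fix $e\in\R^n$ and let
$$m=\sup_{x\in\R^n}\left(v(x+e)-v(x)\right),$$
which is finite by \eqref{eq:sub}. Let $x_j$ be a maximizing sequence. The functions
$$u_j(y)=\tfrac12|y|^2+v(x_j+y)-v(x_j)$$
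differ from translates of $u$ by affine functions, so they are $\alpha$-solutions. By \eqref{eq:sub} and Lemma \ref{lem:compact}, a subsequence converges to an $\alpha$-solution $\frac12|y|^2+v_\infty(y)$. The limit satisfies
$$v_\infty(0)=0,\qquad|v_\infty(y)|\leq C(1+|y|^\sigma),\qquad v_\infty(y+e)-m\leq v_\infty(y),$$
with equality in the last inequality at $y=0$.

The function $\frac12|y|^2+v_\infty(y+e)-m$ is also an $\alpha$-solution, so Lemma \ref{lem:strong} gives $v_\infty(\cdot+e)-m\equiv v_\infty$. Thus $v_\infty(je)=jm$ for all integers $j$, and sublinear growth forces $m=0$. Hence $v(x+e)\leq v(x)$ for all $x$ and $e$, and $v$ is constant.

It remains to treat $\alpha=0$ and $n=1$. All sections of height $1$ are then intervals of length $2r$, where $r=\sqrt2$. Fix $x\in\R$ and set
$$p=\frac{u(x+r)-u(x-r)}{2r},\qquad\phi(t)=u(t)-pt.$$
Write $\{\phi<\min\phi+1\}=(x'-r,x'+r)$. The nondecreasing function $t\mapsto\phi(t+r)-\phi(t-r)$ is negative immediately to the left of $x'$ and positive immediately to the right. It vanishes at $x$, so $x'=x$. Therefore $\phi(x\pm r)=\min\phi+1$, and
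\begin{equation}\label{eq:1d}
v(x+r)+v(x-r)-2v(x)=2\left(\min\phi-\phi(x)\right)\leq0.
\end{equation}
For every $x$, the sequence $(v(x+jr))_{j\in\mathbb Z}$ is thus concave. It has sublinear growth, so it is constant. Consequently $p=x$ and equality holds in \eqref{eq:1d}. This means that $x\in\partial u(x)$ for every $x$, and hence $v$ is constant.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sections}}\label{sec:proof}

Theorem \ref{thm:sections} follows directly from Proposition \ref{pro:liou}. For Theorem \ref{thm:main} we must show that \eqref{eq:hom} with $\lambda=1$ produces a $1$-solution, and treat the other values of $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:sections}]
The constant value of the quantity in \eqref{eq:two} is finite and positive. For a suitable $s>0$, the function $u(sx)/h$ is therefore a $0$-solution in the first case and a $1$-solution in the second. Proposition \ref{pro:liou} completes the proof.
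\end{proof}

By definition, $K_\delta$ is a closed convex subset of $K$, and the map $K\mapsto K_\delta$ preserves inclusions. Moreover, $(\Phi K)_{|\det\Phi|\delta}=\Phi(K_\delta)$ for every invertible affine map $\Phi$. We also use the following elementary facts. The last is the familiar criterion in terms of Macbeath regions; compare \cite{BL}.

\begin{lemma}\label{lem:basic}
Let $K\in\mathcal K$ and $\delta>0$. Then:
\begin{itemize}
\item[(a)] $K_\delta+\rec K\subset K_\delta$;
\item[(b)] $K_\delta\subset\inte K$;
\item[(c)] if $|K\cap(2x-K)|>2\delta$, then $x\in K_\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $K+y\subset K$, then $K_\delta+y=(K+y)_\delta\subset K_\delta$. This proves (a).

Since $K$ contains no line, there is a vector $\zeta$ such that all the sets $\{y\in K:\zeta\cdot y\leq t\}$ are bounded. Let $x\in\partial K$ and let $\nu$ be an inner unit normal at $x$. For small $\varepsilon>0$, consider the open half-space
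$$\mathcal H_\varepsilon=\{y:(\nu+\varepsilon\zeta)\cdot(y-x)<\varepsilon\},$$
which contains $x$. Points of $K\cap\mathcal H_\varepsilon$ satisfy $\zeta\cdot(y-x)<1$. They therefore lie in a fixed bounded set and satisfy $0\leq\nu\cdot(y-x)\leq C\varepsilon$. Hence $|K\cap\mathcal H_\varepsilon|\to0$ as $\varepsilon\to0$, and $x\notin K_\delta$. This proves (b).

Finally, $K\cap(2x-K)$ is symmetric about $x$, so every half-space containing $x$ contains at least half of its volume. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\lambda\neq1$, translating the point $b/(1-\lambda)$ to the origin turns \eqref{eq:hom} into $K_\delta=\lambda K$. The proof has four steps.

\textbf{Step 1}. There is no solution with $\lambda<1$.

Suppose that $K_\delta=\lambda K$ with $\lambda<1$. Then $\lambda^jK\subset K$ for all $j\geq1$, so $0\in K$. By Lemma \ref{lem:basic}(b), $0\in\lambda K=K_\delta\subset\inte K$. Choose $r>0$ with $B_r(0)\subset K$, and fix $\mu\in(\lambda,1)$.

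For $y\in\partial K$, the set $K$ contains the ball $B_{(1-\mu)r}(\mu y)$ and the two points $\mu y\pm\min\{\mu,1-\mu\}y$. Their convex hull is symmetric about $\mu y$, and its volume tends to infinity with $|y|$. The boundary of $K$ is unbounded, because $n+1\geq2$ and both $K$ and its complement are unbounded. By Lemma \ref{lem:basic}(c), there is thus $y\in\partial K$ with $\mu y\in K_\delta=\lambda K$. But $(\mu/\lambda)y\in K$ and $0\in\inte K$ imply $y\in\inte K$, a contradiction. This proves (i).

\textbf{Step 2}. Solutions with $\lambda=1$ are paraboloids.

Suppose that $K_\delta=K+b$. Then $b\in\rec K$, and $b\neq0$ by Lemma \ref{lem:basic}(b). Write points of $\R^{n+1}$ as $(x,t)\in\R^n\times\R$. After a linear transformation, we may assume that $b=(0,1)$ and $\delta=\kappa_1$.

Since $K$ contains no line, it is the epigraph of a lower semicontinuous convex function $u:\R^n\to(-\infty,+\infty]$. If $u(x)$ is finite, then
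$$X:=(x,u(x)+1)\in K_\delta\subset\inte K.$$
Hence the domain of $u$ is open. Together with lower semicontinuity, this gives $u\in\mathcal U$. We check that $u$ is a $1$-solution. Fix $x$ in its domain.

Let $p\in\partial u(x)$ and $\varepsilon>0$. The half-space $\{(y,t):t<u(x)+p\cdot(y-x)+1+\varepsilon\}$ contains $X\in K_\delta$, so
$$\int_{\R^n}(1+\varepsilon-u_{x,p})_+\,dy>\kappa_1.$$
If $V_1[u](x,p)$ is finite, the sections at $(x,p)$ are bounded, and we may let $\varepsilon\to0$ by dominated convergence. Thus $V_1[u](x,p)\geq\kappa_1$ in all cases.

On the other hand, $X-\varepsilon b\notin K_\delta$. This point therefore lies in an open half-space $\mathcal H$ with $|K\cap\mathcal H|\leq\kappa_1$. Such a half-space is disjoint from $K_\delta=K+b$; in particular, it does not contain $X$. It follows that $\mathcal H=\{(y,t):t<\ell_\varepsilon(y)+1\}$ for an affine function $\ell_\varepsilon$ satisfying
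$$\ell_\varepsilon\leq u,\qquad\ell_\varepsilon(x)>u(x)-\varepsilon,\qquad\int_{\R^n}(1+\ell_\varepsilon-u)_+\,dy\leq\kappa_1.$$
Since $u$ is bounded near $x$, the slopes of $\ell_\varepsilon$ remain bounded as $\varepsilon\to0$. Along a sequence they converge to some $p\in\partial u(x)$, and Fatou's lemma gives $V_1[u](x,p)\leq\kappa_1$.

Hence $u$ is a $1$-solution, and (ii) follows from Proposition \ref{pro:liou}.

\textbf{Step 3}. For $\lambda>1$, every proper cone is the recession cone of a solution.

Define $\mathcal TL=\lambda^{-1}L_\delta$ for closed convex sets $L$. The map $\mathcal T$ preserves inclusions, and
\begin{equation}\label{eq:contract}
\mathcal T(L+y)=\mathcal TL+\lambda^{-1}y.
\end{equation}
Let $\Gamma$ be a proper cone and put $\Gamma^j=\mathcal T^j\Gamma$. Since $\mathcal T\Gamma\subset\Gamma$, these sets decrease. Let
$$K(\Gamma)=\bigcap_{j\geq0}\Gamma^j.$$

By Lemma \ref{lem:basic}(c), $\Gamma_\delta$ is nonempty. Take $y\in\Gamma_\delta$ and put $L=(\lambda-1)^{-1}y+\Gamma$. By \eqref{eq:contract} and Lemma \ref{lem:basic}(a),
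$$\mathcal TL\supset\frac{y}{\lambda(\lambda-1)}+\frac y\lambda+\Gamma=L.$$
Since $L\subset\Gamma$, we get $L\subset\mathcal T^jL\subset\Gamma^j$ for all $j$. Thus $K=K(\Gamma)$ satisfies $L\subset K\subset\Gamma^1\subset\Gamma$. This shows that $K\in\mathcal K$, that $\rec K=\Gamma$, and that \eqref{eq:sandwich} holds.

By monotonicity, $\mathcal TK\subset\Gamma^{j+1}$ for all $j$, so $K_\delta\subset\lambda K$. For the reverse inclusion, let $x\in\lambda K$. Then $x\in(\Gamma^j)_\delta$ for all $j$. Also $x\in K$, because $\lambda K\subset K+\Gamma=K$. Let $\mathcal H=\{y:\zeta\cdot y<t\}$ be an open half-space containing $x$. We show that $|K\cap\mathcal H|>\delta$.

If $\zeta\cdot e\leq0$ for some $e\in\Gamma\setminus\{0\}$, then $K\cap\mathcal H$ is a convex set that has interior points and contains a ray. Its volume is infinite.

Otherwise $\Gamma\cap\mathcal H$ is bounded. Choose $t'$ with $\zeta\cdot x<t'<t$, and let $\mathcal H'=\{y:\zeta\cdot y<t'\}$. Then
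$$|K\cap\mathcal H'|=\lim_{j\to\infty}|\Gamma^j\cap\mathcal H'|\geq\delta.$$
The function $y\mapsto\zeta\cdot y$ is less than $t'$ at $x\in K$ and is unbounded above on $K$. Hence $K\cap(\mathcal H\setminus\mathcal H')$ has positive volume, and again $|K\cap\mathcal H|>\delta$.

Therefore $x\in K_\delta$, and $K_\delta=\lambda K$.

\textbf{Step 4}. For $\lambda>1$, there are no other solutions.

Let $K\in\mathcal K$ satisfy $K_\delta=\lambda K$, and put $\Gamma=\rec K$. For $y,y'\in K$ we have $\lambda^jy\in K$ for all $j\geq1$, and so
$$y'+y=\lim_{j\to\infty}\left((1-\lambda^{-j})y'+\lambda^{-j}(\lambda^jy)\right)\in K.$$
Thus $K\subset\Gamma$. In particular $\Gamma$ has nonempty interior. It contains no line because $K$ does not, so it is a proper cone.

Fix $y\in K$ and apply $\mathcal T^j$ to the inclusions $y+\Gamma\subset K\subset\Gamma$. Since $\mathcal TK=K$, identity \eqref{eq:contract} gives
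$$\lambda^{-j}y+\Gamma^j\subset K\subset\Gamma^j.$$
The second inclusion shows that $K\subset K(\Gamma)$. The first gives $\lambda^{-j}y+K(\Gamma)\subset K$ for all $j$, and hence $K(\Gamma)\subset K$ because $K$ is closed. Therefore $K=K(\Gamma)$. Together with Step 3, this proves (iii).
\end{proof}

\begin{remark}
The cases $\lambda>1$ and $\lambda=1$ differ because of \eqref{eq:contract}. For $\lambda>1$, the map $\mathcal T$ contracts translations, so the inner and outer conical barriers converge to the same set. For $\lambda=1$ there is no contraction, and the recession cone of a paraboloid is a ray, which does not determine its shape. The shape at infinity must first be recovered from the equation, as in Section \ref{sec:asym}. Both arguments use that $K$ is unbounded. They do not decide the homothety problem for centrally symmetric convex bodies in dimensions three and higher.
\end{remark}

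\end{document}
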